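\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Many roots in a sumset of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $n$ complex polynomials, not all proportional and no two summing to zero. We show that their pairwise sums have at least $n/320-2$ distinct roots in total, whatever the degrees. This determines the order of growth in the polynomial form of a problem of Erd\H{o}s and Tur\'an.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega(f)$ be the number of distinct roots of a nonzero $f \in \CC[t]$. For $n \geq 2$ put
$$W(n) := \min_{A} \ \omega\Big(\prod_{a,b \in A,\ a \neq b} (a+b)\Big),$$
where $A \subset \CC[t]$ runs over sets of size $n$ whose elements are not all proportional and for which the product is nonzero. No restriction is placed on the degrees. For odd $r$, the $2r$ polynomials $\zeta$ and $\zeta t$ with $\zeta^r = 1$ produce only $r+1$ roots, and so
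\begin{equation}\label{upper} W(n) \leq n/2 + 3. \end{equation}

The same question for positive integers, with primes in place of roots, goes back to Erd\H{o}s and Tur\'an \cite{ET}. They found $\gg \log n$ primes, while $\{1,\ldots,n\}$ has $\ll n/\log n$. Gy\H{o}ry, Stewart and Tijdeman \cite{GST} extended the lower bound to sums from two different sets by counting solutions of unit equations. With Evertse's theorem \cite{Ev}, their argument gives a logarithmic bound for polynomials as well. We recall, but have not been able to check, a recent announcement of a bound of order $n^{1/2}$ for the integer problem \cite[Problem 126]{Bl}. For polynomials, no argument valid in every characteristic can go beyond $n^{1/2}$, as the example at the end of the paper shows. Over $\CC$ we prove that \eqref{upper} has the correct order, and we do so for two sets.

\begin{thm}\label{main} Let $A, B \subset \CC[t]$ be finite sets with $|A|, |B| \geq n$. Suppose the sums $a+b$ with $a \in A$ and $b \in B$ are nonzero and not all proportional. Then
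$$\omega\Big(\prod_{a \in A,\ b \in B} (a+b)\Big) \geq \frac{n}{160} - 1.$$
Moreover $W(n) \geq n/320 - 2$.
\end{thm}

This is a consequence of a linear bound that holds in any function field of one variable over $\CC$.

\begin{thm}\label{curve} Let $T$ be a smooth connected complex projective curve of genus $g$, let $\gamma = \max(2g-2,0)$, and let $S \subset T$ be finite. Let $A$ and $B$ be sets of at least $n$ morphisms $T \to \PP^1$ such that
$$a(t) \neq b(t) \qquad (a \in A, \ b \in B, \ t \in T \setminus S).$$
Suppose the cross ratio
$$\frac{(a-b)(a'-b')}{(a-b')(a'-b)}$$
is nonconstant for some $a,a' \in A$ and $b,b' \in B$. Then
$$n \leq 160(1+8\gamma)^2(|S| + \gamma).$$
\end{thm}

For example, a nonconstant morphism from $\PP^1 \setminus S$ to the moduli space $M_{0,2n}$ can exist only if $|S| \geq n/160$.

For linear polynomials, counting the roots of differences amounts to counting the directions determined by points in the plane. There, linear bounds are classical, by work of R\'edei and Megyesi \cite{Re}, Sz\H{o}nyi \cite{Sz} and Ungar \cite{Un}. In any degree, having few roots forces the graphs of the polynomials to meet in large groups or to high order. We limit both using logarithmic differential forms and the Bogomolov--Miyaoka--Yau inequality. That inequality was applied to line arrangements by Hirzebruch \cite{Hi} and to arrangements of sections by Urz\'ua \cite{Ur}. The idea of giving the curves small weights comes from Langer \cite{La3}, and our way of realizing the weights on a finite cover follows Langer and Miyaoka \cite{Mi8}. The difficulties here are that the degrees, tangencies and multiplicities are all unbounded, and that nothing is assumed about where two members of $A$, or two members of $B$, meet.

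We obtain nothing new for the integers. The constants above are not optimized, and we do not know whether the factor $(1+8\gamma)^2$ is needed.

\section{Proof of Theorem~\ref{curve}}

We need the following form of the Bogomolov--Miyaoka--Yau inequality, due to Miyaoka \cite[Remark 4.18]{Mi4}; see also \cite[Theorem 0.1]{La1}.

\begin{thm}[Miyaoka]\label{bmy} Let $Z$ be a smooth complex projective surface and $\Delta$ a reduced simple normal crossing divisor on $Z$. Let $\mathcal{F} \subset \Omega^1_Z(\log \Delta)$ be a locally free subsheaf of rank two with $c_1(\mathcal{F})$ pseudo-effective. Then
$$c_1(\mathcal{F})^2 \leq 3c_2(\mathcal{F}).$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{curve}]
The zeros and poles of the given cross ratio lie in $S$, so $|S| \geq 2$. Put
$$N = 2n, \qquad m = 1+8\gamma, \qquad \sigma = |S| + \gamma,$$
and assume for a contradiction that
\begin{equation}\label{assume} N > 320 m^2 \sigma. \end{equation}
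In particular $N > 640$. Discarding elements other than $a,a',b,b'$, we arrange that $|A| = |B| = n$.

\medskip

\noindent\emph{Step 1: the surface.} The graphs of the elements of $A \cup B$ are distinct sections $D_1, \ldots, D_N$ of $T \times \PP^1 \to T$. Suppose $k > N/2$ of them pass through one point. They include sections from both $A$ and $B$, so the point lies over $S$. Blow it up and contract the strict transform of its fibre. This gives another $\PP^1$-bundle over $T$, unchanged outside $S$, and lowers the nonnegative integer $\sum_{i<j} D_i \cdot D_j$ by $\binom{k}{2} - \binom{N-k}{2} > 0$. After finitely many such moves we reach a $\PP^1$-bundle $X \to T$ on which every point lies on at most $N/2$ of the $D_i$. Sections from $A$ still meet sections from $B$ only over $S$.

Let $F$ be a fibre, let $K = K_{X/T}$ be the relative canonical class, and set
$$D = \sum_i D_i, \qquad d_i = D_i^2, \qquad d = \frac{1}{N}\sum_i d_i.$$
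We write $\equiv$ for numerical equivalence. A class of degree zero on $F$ is numerically a multiple of $F$. Hence $(D_i - D_j)^2 = 0$, that is,
\begin{equation}\label{pair} d_i + d_j = 2D_i \cdot D_j \geq 0 \qquad (i \neq j). \end{equation}
Thus $d \geq 0$ and $D^2 = N^2 d$. Also $K^2 = 0$, $K \cdot F = -2$ and $K \cdot D_i = -d_i$. For rational $\alpha$ it follows that
\begin{equation}\label{classes} (K + \alpha D)^2 = \alpha N(\alpha N - 2)d, \qquad K + \frac{2}{N}D \equiv dF. \end{equation}

Now repeatedly blow up points lying on two or more of the sections, until their strict transforms are disjoint. Let $\rho : Y \to T$ be the resulting surface. We use the same symbol for a class on $X$ and its pullback to $Y$. For each centre $x$ of a blow-up, let $I_x$ be the set of indices of the sections through $x$, let $k_x = |I_x|$, and let $E_x$ be the total transform on $Y$ of the exceptional curve. Then $2 \leq k_x \leq N/2$. The $E_x$ are orthogonal to one another and to classes from $X$, and $E_x^2 = -1$. The strict transform of $D$ is
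$$\widetilde D = D - \sum_x k_x E_x.$$
For $i \neq j$ there are exactly $D_i \cdot D_j$ centres with $i,j \in I_x$. By \eqref{pair},
\begin{equation}\label{count} \sum_x k_x(k_x - 1) = N(N-1)d. \end{equation}
Let $\mathcal{P}$ be the set of centres that are points of $X$, and $\mathcal{N}$ the set of the remaining, infinitely near, centres.

\medskip

\noindent\emph{Step 2: the basic inequality.} Let $\alpha \in [2/N,1]$ be rational. Suppose $\lambda_x, \mu_x$ are rational numbers such that
\begin{equation}\label{cond}
\begin{aligned}
&\lambda_x \leq 1, \quad \lambda_x + \mu_x \geq \alpha k_x && (x \in \mathcal{P}), \\
&\lambda_x = 0, \quad \mu_x \geq \alpha k_x - 1 && (x \in \mathcal{N}), \\
&\mu_x - \lambda_x \leq (\alpha - 2/N)k_x && (x \in \mathcal{P} \cup \mathcal{N}).
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{basic} \alpha N(\alpha N - 2)d \leq (\alpha N - 2)\gamma + \sum_x (\lambda_x^2 + \lambda_x\mu_x + \mu_x^2). \end{equation}

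A section meets each fibre transversally at a smooth point of that fibre. So every centre is a smooth point of its fibre, and the fibres of $\rho$ are reduced with simple normal crossings. In particular
$$E := \sum_{x \in \mathcal{P}} E_x$$
is the reduced exceptional divisor of $Y \to X$. If $g = 0$, let $R$ be the sum of two distinct fibres disjoint from $E$, and otherwise let $R = 0$. Then $\Delta = \widetilde D + E + R$ is a reduced simple normal crossing divisor. Put
$$L_0 = \rho^* K_T + R + E \equiv \gamma F + E.$$

We check that pulling back forms from $T$ makes $\mathcal{O}(L_0)$ a subbundle of $\Omega^1_Y(\log \Delta)$. Fix a point of $Y$, and let $t$ be a local parameter at its image in $T$. Away from $E \cup R$, the sheaf $\mathcal{O}(L_0)$ is generated by $dt$. This is part of a local basis of $\Omega^1_Y(\log \Delta)$, since there $\rho$ is smooth and $\Delta$ is locally empty or a single section. On $R$, and on $E$ away from the strict transform of the fibre of $X$, a generator is $dt/t$. It has residue one along a component of $\Delta$ through the point, so it is also part of a basis. At the remaining points there are local coordinates with $t = uv$ and $\Delta = E = \{u = 0\}$, as no section passes through a node of a fibre. There a generator is $dt/u = dv + v\,du/u$, again part of a basis.

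We therefore have an exact sequence of vector bundles
\begin{equation}\label{seq} 0 \to \mathcal{O}(L_0) \to \Omega^1_Y(\log \Delta) \to \mathcal{O}(M_0) \to 0, \end{equation}
where
$$M_0 = K_Y + \Delta - L_0 = K + \widetilde D + \sum_x E_x.$$
By the first two lines of \eqref{cond}, the $\mathbb{Q}$-divisors
\begin{align*}
U &= \sum_{x \in \mathcal{P}} (1 - \lambda_x)E_x, \\
V &= (1-\alpha)\widetilde D + \sum_{x \in \mathcal{P}} (\lambda_x + \mu_x - \alpha k_x)E_x + \sum_{x \in \mathcal{N}} (\mu_x + 1 - \alpha k_x)E_x
\end{align*}
are effective, and both are supported on $\Delta$. Set
\begin{align*}
L &= L_0 - U \equiv \gamma F + \sum_x \lambda_x E_x, \\
M &= M_0 - U - V \equiv K + \alpha D - \sum_x \mu_x E_x.
\end{align*}
From \eqref{classes} we get
$$L + M \equiv (\gamma + d)F + \Big(\alpha - \frac{2}{N}\Big)\widetilde D + \sum_x \Big( \Big(\alpha - \frac{2}{N}\Big)k_x + \lambda_x - \mu_x \Big)E_x,$$
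and the right side is effective by the last line of \eqref{cond}.

Let $q$ be a common denominator for the coefficients of $U$ and $V$. Kawamata's covering lemma \cite[Proposition 4.1.12]{Lz} gives a smooth projective surface $Z$ and a finite surjective morphism $f : Z \to Y$ with $f^*\Delta = q\Delta'$, where $\Delta'$ is reduced with simple normal crossings. Then $f^*U$ and $f^*V$ are integral and effective. Pull \eqref{seq} back to $Z$, take the preimage of the subsheaf $\mathcal{O}(f^*M_0 - f^*V)$ of the quotient, and twist it by $\mathcal{O}(-f^*U)$. This produces a subsheaf
$$\mathcal{F} \subset f^*\Omega^1_Y(\log \Delta) \subset \Omega^1_Z(\log \Delta')$$
which is an extension of $\mathcal{O}(f^*M)$ by $\mathcal{O}(f^*L)$. It is locally free, with $c_1(\mathcal{F}) = f^*(L+M)$ and $c_2(\mathcal{F}) = f^*L \cdot f^*M$. Theorem~\ref{bmy} gives $(L+M)^2 \leq 3L \cdot M$, or
$$L^2 + M^2 \leq L \cdot M.$$
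The claim \eqref{basic} follows on substituting
$$L^2 = -\sum_x \lambda_x^2, \qquad M^2 = \alpha N(\alpha N - 2)d - \sum_x \mu_x^2,$$
$$L \cdot M = (\alpha N - 2)\gamma + \sum_x \lambda_x\mu_x.$$

\medskip

\noindent\emph{Step 3: the multiplicities are small.} Put $\Lambda = \sum_x k_x$. Let $v \in \{0,1,-1\}^N$ satisfy $\sum_i v_i = 0$. By \eqref{pair},
$$\sum_{i \neq j} v_iv_j\, D_i \cdot D_j = \sum_i v_id_i \sum_{j \neq i} v_j = -\sum_i v_i^2 d_i \leq 0.$$
For the last inequality, split the support of $v$ into pairs and use \eqref{pair} again. Expanding the squares, we deduce
\begin{equation}\label{square} \sum_x \Big(\sum_{i \in I_x} v_i\Big)^2 \leq \Lambda. \end{equation}

Let $\mathcal{P}'$ be the set of points of $\mathcal{P}$ that do not lie over $S$, and put
$$P = \sum_{x \in \mathcal{P}'} k_x(k_x - 1), \qquad Q = \sum_{x \in \mathcal{N}} k_x.$$
Each section has one point in each fibre, so
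\begin{equation}\label{overS} \sum_{x \in \mathcal{P} \setminus \mathcal{P}'} k_x \leq N|S|. \end{equation}
Apply \eqref{square} with $v = 1$ on $A$ and $v = -1$ on $B$. The sections through a point $x \in \mathcal{P}'$ come all from $A$ or all from $B$, so $x$ contributes $k_x^2$. With \eqref{overS} this yields
\begin{equation}\label{PQ} P \leq N|S| + Q, \qquad \Lambda \leq P + N|S| + Q \leq 2(N|S| + Q). \end{equation}

To bound $Q$ we use \eqref{basic} with $\alpha = 1/2$ and
$$(\lambda_x,\mu_x) = \Big(\frac12, \frac{k_x-1}{2}\Big) \ \text{ on } \mathcal{P}, \qquad (\lambda_x,\mu_x) = \Big(0, \frac{k_x-2}{2}\Big) \ \text{ on } \mathcal{N}.$$
The conditions \eqref{cond} hold because $k_x \leq N/2$. After multiplying by four, we obtain
$$N(N-4)d \leq 2N\gamma + \sum_{x \in \mathcal{P}} \big(k_x(k_x-1) + 1\big) + \sum_{x \in \mathcal{N}} (k_x - 2)^2.$$
Eliminating $d$ by \eqref{count} turns this into
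\begin{equation}\label{half}
\sum_{x \in \mathcal{N}} \Big(3k_x - 4 - \frac{3k_x(k_x-1)}{N-1}\Big) \leq 2N\gamma + \sum_{x \in \mathcal{P}} \Big(1 + \frac{3k_x(k_x-1)}{N-1}\Big).
\end{equation}
Each term on the left is at least $9k_x/10$. Indeed, by concavity it is enough to check $k_x = 2$ and $k_x = N/2$, and both cases hold for $N \geq 31$. Each term of the sum on the right is at most $2k_x$, and also at most $3k_x(k_x-1)/5$. We use the first bound over $S$ and the second on $\mathcal{P}'$. Then \eqref{overS}, \eqref{PQ} and \eqref{half} give
$$\frac{9}{10}Q \leq 2N\sigma + \frac35 P \leq \frac{13}{5}N\sigma + \frac35 Q.$$
So $Q \leq 9N\sigma$, and by \eqref{PQ},
\begin{equation}\label{Lambda} \Lambda \leq 20N\sigma. \end{equation}

Given a centre $x$, apply \eqref{square} with $v = 1$ on $I_x$, $v = -1$ on $k_x$ other indices, and $v = 0$ elsewhere. This is possible since $k_x \leq N/2$. By \eqref{Lambda} and \eqref{assume},
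\begin{equation}\label{ksmall} k_x \leq \sqrt{20N\sigma} < \frac{N}{4m}. \end{equation}

\medskip

\noindent\emph{Step 4: the self-intersections are small.} We use \eqref{basic} a second time, with $\alpha = 16m/N$. Take $\mu_x = 3\alpha k_x/4$ for every $x$, with $\lambda_x = \alpha k_x/4$ on $\mathcal{P}$ and $\lambda_x = 0$ on $\mathcal{N}$. We have $\alpha \leq 1$ by \eqref{assume}, $\alpha k_x < 4$ by \eqref{ksmall}, and $\alpha - 2/N \geq 7\alpha/8$. So \eqref{cond} holds. Divide \eqref{basic} by $(\alpha N)^2$ and apply \eqref{count} and \eqref{Lambda} to get
$$\frac78 d \leq \frac{\gamma}{16m} + \frac{13}{16N^2}\sum_x k_x^2 \leq \frac{\gamma}{16m} + \frac{13}{16}\Big(d + \frac{20\sigma}{N}\Big).$$
By \eqref{assume}, this implies
\begin{equation}\label{dsmall} d \leq \frac{\gamma}{m} + \frac{260\sigma}{N} < \frac18 + \frac{13}{16} = \frac{15}{16}. \end{equation}

If some $d_i$ were negative, then \eqref{pair} would give $d_j \geq |d_i|$ for all $j \neq i$. This would force $Nd \geq N-2$, contrary to \eqref{dsmall}. So every $d_i$ is nonnegative. As $d < 1$, one of them is zero, and then all are even by \eqref{pair}. Hence at most $Nd/2 < 15n/16$ of them are positive. Each of $A$ and $B$ therefore contributes more than $n/16$ sections of self-intersection zero, and such sections are pairwise disjoint by \eqref{pair}.

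The $d_i$ do not all vanish, since the cross ratio of four disjoint sections has no zeros and so is constant. Take $D_i$ with $d_i > 0$, say from $A$. By \eqref{pair} it meets every section from $B$ of self-intersection zero. Those sections are disjoint, so they meet $D_i$ at distinct points, which lie over distinct points of $S$. Thus $|S| > n/16$, contradicting \eqref{assume}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Since the sums are not all proportional, some ratio $(a+b)/(a'+b)$ or $(a+b)/(a+b')$ is nonconstant, where $a,a' \in A$ and $b,b' \in B$. By symmetry suppose it is the former. It is the cross ratio of $a, a', -b$ and the constant map $\infty$. Apply Theorem~\ref{curve} on $T = \PP^1$ to the sets $A$ and $(-B) \cup \{\infty\}$, taking for $S$ the roots of the sums together with the point at infinity. Here $\gamma = 0$, so $n \leq 160|S|$, which is the first assertion.

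For the second, let $A$ be as in the definition of $W(n)$. The bound is trivial for $n < 6$, so let $n \geq 6$. Partition $A$ into sets $A_1, A_2$ of size at least $(n-1)/2$. Suppose all elements of $A_1 + A_2$ are constant multiples of one polynomial $h$. Then for some polynomial $f$,
$$A_1 \subset f + \CC h, \qquad A_2 \subset -f + \CC h.$$
These parallel lines are distinct, because the elements of $A$ are not all proportional. Exchange an element of $A_1$ with an element of $A_2$. The new $A_1$ has at least two points on the first line and one on the second, so it lies on no line. Thus the partition can always be chosen so that the elements of $A_1 + A_2$ are not all proportional. The first assertion now gives
$$W(n) \geq \frac{n-1}{320} - 1 \geq \frac{n}{320} - 2.$$
\end{proof}

Characteristic zero, which entered in Step 2, is essential. For a prime $p \geq 3$, consider
$$A = \{at + b : 1 \leq a \leq (p-1)/2, \ b \in \mathbb{F}_p\} \subset \mathbb{F}_p[t].$$
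This set has $n = p(p-1)/2$ elements. All of its pairwise sums have degree one, and their roots lie in $\mathbb{F}_p$, so they have at most $p \sim \sqrt{2n}$ roots in total.

\begin{thebibliography}{GST86}

\bibitem[Bl]{Bl} T. F. Bloom, Erd\H{o}s Problems, \url{https://www.erdosproblems.com}.

\bibitem[ET34]{ET} P. Erd\H{o}s, P. Tur\'an, On a problem in the elementary theory of numbers, Amer. Math. Monthly 41 (1934), 608--611.

\bibitem[Ev86]{Ev} J.-H. Evertse, On equations in two $S$-units over function fields of characteristic 0, Acta Arith. 47 (1986), 233--253.

\bibitem[GST86]{GST} K. Gy\H{o}ry, C. L. Stewart, R. Tijdeman, On prime factors of sums of integers I, Compositio Math. 59 (1986), 81--88.

\bibitem[Hi83]{Hi} F. Hirzebruch, Arrangements of lines and algebraic surfaces, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem[La01]{La1} A. Langer, The Bogomolov--Miyaoka--Yau inequality for log canonical surfaces, J. London Math. Soc. 64 (2001), 327--343.

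\bibitem[La03]{La3} A. Langer, Logarithmic orbifold Euler numbers of surfaces with applications, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem[Laz04]{Lz} R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer, Berlin, 2004.

\bibitem[Mi84]{Mi4} Y. Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants, Math. Ann. 268 (1984), 159--171.

\bibitem[Mi08]{Mi8} Y. Miyaoka, The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem, Publ. Res. Inst. Math. Sci. 44 (2008), 403--417.

\bibitem[Re73]{Re} L. R\'edei, Lacunary Polynomials over Finite Fields, North-Holland, Amsterdam, 1973.

\bibitem[Sz99]{Sz} T. Sz\H{o}nyi, Around R\'edei's theorem, Discrete Math. 208/209 (1999), 557--575.

\bibitem[Un82]{Un} P. Ungar, $2N$ noncollinear points determine at least $2N$ directions, J. Combin. Theory Ser. A 33 (1982), 343--347.

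\bibitem[Ur11]{Ur} G. Urz\'ua, Arrangements of rational sections over curves and the varieties they define, Rend. Lincei Mat. Appl. 22 (2011), 453--486.

\end{thebibliography}
\end{document}
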